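# An elementary proof of well-posedness for oblique injection from a slot into a free stream

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Du proved existence and uniqueness of the flow of an ideal fluid injected obliquely from a slot into a stream, answering a question of Friedman. We give a short proof of all three of their main theorems that uses no free boundary theory. The interface is pinned at the edge of the slot, a small curvature term is added to the jump condition, and Schauder's theorem gives a solution. One application of Green's formula gives the estimate needed to remove the extra term.

## 1. The theorem

Write $z=x+iy$. Fix $a,b>0$ and $0<\theta\le\pi/2$, and put
$$A=0,\qquad B=a+ib,\qquad n(z)=x\sin\theta-y\cos\theta .$$
Assume that the slot width $d=n(B)$ is positive. The fluid occupies $\Omega=\mathbb C\setminus(V\cup W)$, where
$$V=\{y\le0,\ n\le0\},\qquad W=\{y\le b,\ n\ge d\}.$$
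These wedges have vertices $A$ and $B$. The sides of $V$ are $N_1\subset\{y=0\}$ and $S_1\subset\{n=0\}$.

The following is Definition 1.1 of [4], with $Q=Q_0/\sqrt{\rho_-}$ in the notation used there. The two fluids have velocities $(u_\pm,v_\pm)=\rho_\pm^{-1/2}(\psi_y,-\psi_x)$. We write $\psi^\pm=\max(\pm\psi,0)$.

**Definition.** A *solution* with parameters $Q>0$ and $\lambda$ is a function $\psi$, with interface $\Gamma=\Omega\cap\{\psi=0\}$, that has the following properties.

- **(S1)** $\psi\in C(\overline\Omega)$ is harmonic in $\Omega\setminus\Gamma$, and $\nabla\psi$ is bounded outside each neighbourhood of $B$.
- **(S2)** $\psi=0$ on $\partial V$ and $\psi=-Q$ on $\partial W$.
- **(S3)** $\Gamma$ is the graph of a strictly increasing $k\in C^1(0,\infty)$, with $k(0+)=0$ and $k>b$ on $[a,\infty)$. As $x\to\infty$, $k\to h\in(b,\infty)$ and $k'\to0$.
- **(S4)** The normal derivatives of $\psi$ from above and below $\Gamma$ exist, and their moduli $q_+,q_-$ satisfy $q_-^2-q_+^2=\lambda=Q^2/(h-b)^2-1$.
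- **(S5)** As $x\downarrow0$, $\arctan k'(x)$ tends to $\theta$, $\theta/2$ or $0$ according as $\lambda>0$, $\lambda=0$ or $\lambda<0$.
- **(S6)** Locally uniformly in $y$, $\psi\to y$ as $x\to-\infty$ with $y>0$. As $x\to+\infty$, $\psi\to Q(y-h)/(h-b)$ for $b<y<h$, and $\psi\to y-h$ for $y>h$. In the slot, $\psi+Qn/d$ and its gradient tend to $0$ as $y\to-\infty$. Finally, $\nabla\psi\to(0,1)$ as $\operatorname{dist}(z,\Gamma)\to\infty$ in $\{\psi>0\}$.
- **(S7)** $y-h\le\psi^+\le y$ in $\Omega\cap\{y>0\}$.

**Theorem** (Cheng and Du [4, Theorems 1.1–1.3]).

**(a)** *For every $Q>0$ there is exactly one $\lambda=\lambda(Q)>-1$ for which a solution exists, and the solution is unique. Its interface is analytic, and $u_\pm,v_\pm>0$ in each fluid, up to and including $\Gamma$.*

**(b)** *The function $\lambda(Q)$ is continuous and strictly increasing. Moreover $\underline\lambda=\lambda(0+)\in(-1,0)$, and $\lambda(Q)/Q^2\to\kappa\in(0,\infty)$ as $Q\to\infty$.*

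**(c)** *For every $\lambda>\underline\lambda$ there is exactly one $Q>0$ for which a solution exists, and it is the solution in* (a).

### Previous work

Friedman [7] treated the case $b=0$, $\theta=\pi/2$, and posed the general case in [8]. To my knowledge, [4] contains the only proof of the general case. That proof minimizes a doubly truncated functional and uses Friedman's lemmas to adjust $\lambda$ until the free boundary starts at $A$. It relies on the two-phase theory of Alt, Caffarelli and Friedman [1], on Caffarelli's $C^{1,\alpha}$ theorem [3], and on analyticity theory for nonlinear elliptic boundary problems. Part (b) requires two further one-phase free boundary problems, for $Q=0$ and $Q=\infty$. Recent related work concerns different questions, such as uniqueness of one-fluid asymmetric jets [5] and branch points of planar two-phase boundaries [6].

### What is new

The proof below needs none of these ingredients. For a curve starting at $A$, with tangent angle $\phi(s)$, let $J=q_-^2-q_+^2$ be the jump produced by the harmonic flows on its two sides. We solve
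$$\varepsilon\phi'=\lambda-J\quad\text{on }(0,1/\varepsilon),\qquad \phi(0)=\phi(1/\varepsilon)=0 .$$
Here $\lambda$ is just the mean of $J$, so no parameter has to be adjusted. The two end conditions keep $\lambda$ away from $-1$ and bound the height. Green's formula gives a Hölder estimate for the velocity that is independent of $\varepsilon$. Part (b) follows from the comparison lemma that gives uniqueness.

The proof also yields two facts not stated in [4]: the ratio $\lambda(Q)/Q^2$ is nondecreasing, and
$$-\sigma^2\le\lambda(Q)\le Q^2/d^2,\qquad \sigma:=1-\frac{b^2}{(a+b)^2}. \tag{1}$$

Several devices are borrowed. A jump condition with a curvature term appears in [2]. Section 4 adapts Morrey's Dirichlet growth argument [12]. Proving analyticity through a complex ordinary differential equation is Lewy's idea [11]. The expansion in §5.4 is a simple form of the linear-behaviour lemma in [3]. The sliding argument in Lemma 6 follows [4], and its method goes back to Lavrentiev, Gilbarg [9] and Serrin.

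### Tools

Besides elementary facts about harmonic and holomorphic functions, we use the following (see [10] for the last three).

- **The maximum principle.** Let the complement of a plane open set contain a disc. A subharmonic function on that set which is bounded above, and is $\le0$ at all finite boundary points, is $\le0$.
- **Hopf's lemma.** A positive harmonic function that vanishes at a boundary point with an interior tangent disc grows at least linearly along the inner normal.
- **Boundary regularity.** A harmonic function vanishing on a $C^{j,1/2}$ boundary arc, $j\ge1$, is $C^{j,1/2}$ up to that arc, with the corresponding local estimate.
- **Schauder's theorem.** A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

We write $\mathbb D_r(z)$ for the open disc of radius $r$ about $z$.

## 2. The flows on the two sides of a given curve

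Call a curve $\Gamma$ from $A$ to infinity *admissible* if $y$ and $n$ are nondecreasing along it and $y$ has a finite limit $h$. We do not count $A$ as a point of $\Gamma$. The chords of $\Gamma$ have directions in $[0,\theta]$. Hence each arc is at most $\sqrt2$ times as long as its chord, and $\operatorname{dist}(z,V)=|z|$ for $z\in\Gamma$.

Put $\xi=e^{3\pi i/4}$. Each of $N_1\cup\Gamma$, $S_1\cup\Gamma$ and $\partial W$ is a 1-Lipschitz graph in the direction $\xi$. At any point $z$ of such a graph, the open north-west quadrant lies above the graph and the open south-east quadrant lies below it. In particular,
$$\operatorname{dist}(z\pm t\xi,\ \text{graph})\ge t/\sqrt2\qquad(t>0). \tag{2}$$

Let $W'=W-t\xi\subset W$, with $t\ge0$, have its vertex strictly below $\Gamma$. After Section 3 we will always have $W'=W$. Let $D^+$ be the region above $N_1\cup\Gamma$, and $D^-$ the region between $S_1\cup\Gamma$ and $W'$. Define the *stream function* $\psi$ of $\Gamma$ by two Dirichlet problems:

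- In $D^+$, $\psi$ is harmonic, vanishes on the boundary, and $\psi-y$ is bounded.
- In $D^-$, $\psi$ is bounded and harmonic, with values $0$ on $S_1\cup\Gamma$ and $-Q$ on $\partial W'$.

By the maximum principle, $\pm\psi>0$ in $D^\pm$ and
$$y-h\le\psi\le y\ \text{ in }D^+,\qquad -\psi\le Q\min(1,n/d)\ \text{ in }D^-. \tag{3}$$

Every $z_0\in\partial D^\pm$ is the vertex of a quadrant disjoint from $D^\pm$. Suppose that $\mathbb D_\ell(z_0)$ meets only one boundary graph of $D^\pm$. Comparison with harmonic measure in three quarters of a disc gives
$$|\psi(z)-\psi(z_0)|\le C\Big(\frac{|z-z_0|}{\ell}\Big)^{2/3}\sup_{D^\pm\cap\mathbb D_\ell(z_0)}|\psi|\qquad\text{in }D^\pm\cap\mathbb D_\ell(z_0). \tag{4}$$
Consequently *$\psi$ depends continuously on $(\Gamma,W')$*, under locally uniform convergence of curves with bounded heights. Indeed, by (3) and (4), every subsequential limit of the stream functions solves the limiting Dirichlet problems.

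The function $f=\psi_y+i\psi_x$ is holomorphic in $D^\pm$. Put $q=|f|$. Where the boundary values on $\Gamma$ exist, denote them by $f_\pm$ and $q_\pm$, and put $J=q_-^2-q_+^2$.

**Lemma 1.** *Suppose that $\Gamma$ is $C^{1,1}$ and that $z_0\in\Gamma$ lies on the boundary of a disc of radius $r$ disjoint from $D^\pm$. Then*
$$q_\pm(z_0)\le C(1+r^{-1/3}).$$
*For $q_+$, the constant depends only on an upper bound for $|z_0|$. For $q_-$, it depends only on $Q$ and a lower bound for $\operatorname{dist}(z_0,W')$.*

*Proof.* In (4) take $\ell=1$ for $q_+$, and $\ell=\min(1,\operatorname{dist}(z_0,W'))$ for $q_-$. Shrink the disc if necessary so that $3r\le\ell$, and let $z_1$ be its centre. By (3), (4) and the maximum principle,
$$|\psi|\le Cr^{2/3}\log(|z-z_1|/r)\qquad\text{in }D^\pm\cap\mathbb D_{2r}(z_1).$$
Take the normal derivative at $z_0$. ∎

**Lemma 2.** *In $D^\pm$ we have $f=qe^{-i\phi}$ with $q>0$ and $0\le\phi\le\theta$. On a smooth arc of $\Gamma$, $q_\pm>0$ and both boundary values of $\phi$ equal the tangent angle. On such an arc, with $s$ denoting arc length from $A$,*
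$$J'(s)<0\ \text{ where }\phi=\theta,\qquad J'(s)>0\ \text{ where }\phi=0 .$$

*Proof.* Let $\theta\le\arg c\le\pi$. Translation by $c$ maps the region above each boundary graph into itself. So $\psi(z+c)-\psi(z)$ is nonnegative on the boundaries of $D^+$ and of $D^-\cap(D^--c)$. It is bounded and harmonic, hence nonnegative inside.

Letting $c\to0$ shows that $\bar f$ takes values in the closed sector $0\le\arg\le\theta$. Since $f\not\equiv0$, the open mapping theorem shows that $f$ has no zeros. On a smooth arc, Hopf's lemma gives $q_\pm>0$, and $\nabla\psi$ points along the upward normal $\nu$. Thus $\phi$ is the tangent angle there.

The Cauchy–Riemann equations for $\log f$ give $\partial_s\log q=-\partial_\nu\phi$, so
$$J'=2q_+^2\,\partial_\nu\phi_+-2q_-^2\,\partial_\nu\phi_- .$$
The harmonic function $\phi$ is not constant in $D^-$, since it equals $0$ and $\theta$ on the two sides of $W'$. At a point of $\Gamma$ where $\phi=\theta$, we therefore have $\partial_\nu\phi_+\le0$ and, by Hopf's lemma, $\partial_\nu\phi_->0$. Where $\phi=0$ the signs are reversed. ∎

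## 3. The regularized problem

From now on, constants depend only on $a,b,\theta,Q$ unless otherwise indicated.

**Proposition 3.** *There are constants $\delta\in(0,1)$ and $C$ with the following property. For every small $\varepsilon>0$, with $L=1/\varepsilon$, there are a number $\lambda$ and an admissible curve $\gamma(s)=\int_0^se^{i\phi}$ passing above $W$, smooth for $0<s<L$, such that, with $W'=W$,*
$$\varepsilon\phi'=\lambda-J\quad\text{on }(0,L), \tag{5}$$
$$-\sigma^2\le\lambda\le C,\qquad h\le C,\qquad \operatorname{dist}(\Gamma,W)\ge\delta/\sqrt2 . \tag{6}$$

*Proof.* **Step 1: a fixed point.** Fix $\delta\in(0,1)$, to be chosen in Step 3. For $M\ge1$, let $K\subset C[0,L]$ be the compact convex set of $M$-Lipschitz functions $\phi:[0,L]\to[0,\theta]$ that vanish at both ends. Extended by zero, each $\phi\in K$ defines an admissible curve.

Let $P=B+g\xi$ be the point of this curve on the line $x+y=a+b$. To keep the wall away from the curve, set $W'=W-(\delta-g)^+\xi$. Then $\operatorname{dist}(\Gamma,W')\ge\delta/\sqrt2$ by (2).

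The curve $N_1\cup\Gamma$ is a $C^{1,1}$ graph in the direction $\xi$, with second derivative bounded by $2^{3/2}M$. So at each point it has tangent discs of radius $1/(3M)$ on both sides. Lemma 1 gives $|J|\le C_{L,\delta}M^{2/3}$ on $(0,L]$. Define
$$\lambda=\frac1L\int_0^LJ,\qquad \Phi(s)=\frac1\varepsilon\int_0^s(\lambda-J),\qquad T\phi=\min(\theta,\Phi^+).$$
Then $T\phi$ vanishes at both ends and has Lipschitz constant at most $2C_{L,\delta}M^{2/3}/\varepsilon$. Hence $T(K)\subset K$ for large $M$.

If $\phi_j\to\phi$ in $K$, the stream functions converge. The boundary $C^{1,1/2}$ estimate then gives $J_j(s)\to J(s)$ for each $s>0$. By dominated convergence $T$ is continuous, so it has a fixed point $\phi$.

Suppose that $\max\Phi>\theta$. Near a maximum point the curve is then a segment with angle $\theta$. Lemma 2 gives $\varepsilon\Phi''=-J'>0$ there, which is impossible. Likewise $\min\Phi\ge0$. Thus $\phi=\Phi$, and (5) holds for the wall $W'$. If $\phi$ is locally $C^{j,1/2}$, then so is $J$, and (5) gains one derivative. Hence $\phi$ is smooth on $(0,L)$.

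The contact points in the next two steps lie in a fixed bounded set, so (5) applies at them when $\varepsilon$ is small.

**Step 2: an upper bound for $\lambda$.** Take the disc of radius $r=d/10$ centred at $\gamma(d/2)+t\xi$. Decrease $t$ from $+\infty$ until the disc first touches $N_1\cup\Gamma$, at a point $z_0$. By (2),
$$|z_0-\gamma(d/2)|\le(1+\sqrt2)r<d/4 .$$
Hence $z_0\in\Gamma$, $|z_0|\le3d/4$ and $\operatorname{dist}(z_0,W')\ge d/4$. At $z_0$ we have $\phi'\le1/r$, and $q_-\le C$ by Lemma 1. So (5) gives $\lambda\le\Lambda$, with $\Lambda$ independent of $\delta$ and of $\varepsilon\le1$.

**Step 3: the wall has not moved.** Suppose that $g\le\delta$, so that $W'$ has vertex $P-\delta\xi$. Put $z_1=P-2\delta\xi$. Then $\mathbb D_{\delta/2}(z_1)\subset W'$, and
$$r:=\operatorname{dist}(z_1,S_1\cup\Gamma)\in[\delta,2\delta].$$
Let $z_0$ be a nearest point. It lies within $4\delta$ of $P$. So for small $\delta$ it belongs to $\Gamma$, and $|z_0|\le2(a+b)$.

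The disc $\mathbb D_r(z_1)$ touches $\Gamma$ from below. Thus at $z_0$ we have $\phi'\ge-1/\delta$ and, by Lemma 1, $q_+\le C\delta^{-1/3}$. The maximum principle gives
$$-\psi\ge Q\,\frac{\log(r/|z-z_1|)}{\log4}\qquad\text{in }\mathbb D_r(z_1)\setminus W',$$
so $q_-(z_0)\ge Q/(3\delta)$. By (5),
$$\Lambda\ge\frac{Q^2}{9\delta^2}-C\delta^{-2/3}-\frac1\delta .$$
Fix $\delta$ so small that this is false. Then $g>\delta$ and $W'=W$.

**Step 4: the two ends.** The upper half of $\mathbb D_b(a+b)$ lies in $W$. Comparison with the flow past this half-disc gives
$$\psi\le y\Big(1-\frac{b^2}{|z-a-b|^2}\Big)\quad\text{in }D^+ .$$
Since $N_1\cup\Gamma$ is $C^{1,1}$, the speed $q_+$ is continuous at $A$, and this inequality gives $q_+(A)\le\sigma$. Now
$$0\le\varepsilon\phi(s)\le\int_0^s(\lambda+q_+^2).$$
Dividing by $s$ and letting $s\to0$ yields $\lambda\ge-\sigma^2$.

The point $\gamma(L)$ has height $h>b$ and a horizontal tangent. By the maximum principle, $\psi\ge y-h$ in $D^+$ and $-\psi\le Q(h-y)/(h-b)$ in $D^-$. Hence $q_+\ge1$ and $q_-\le Q/(h-b)$ at $\gamma(L)$. Since $\phi'(L-)\le0$,
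$$-\sigma^2\le\lambda\le J(L)\le \frac{Q^2}{(h-b)^2}-1 .$$
Thus $h\le b+Q/\sqrt{1-\sigma^2}$. ∎

## 4. The uniform estimate

**Proposition 4.** *For the curves of Proposition 3, let $z_0\in\Gamma$ with $|z_0|\le L/2$. Put $R=\min(|z_0|,\delta)/5$ and $\tau=1/48$. Then, for $0<t\le R/2$ and $z=z_0\pm t\xi$,*
$$|f(z)|\le C,\qquad |f'(z)|\le \frac Ct\Big(\frac tR\Big)^{\tau},\qquad |f(z)-f_\pm(z_0)|\le C\Big(\frac tR\Big)^{\tau}, \tag{7}$$
*with $C$ independent of $\varepsilon$ and $z_0$.*

*Proof.* Write $\mathbb D_r=\mathbb D_r(z_0)$. The disc $\mathbb D_{3R}$ lies in $\Omega$, and it meets $\Gamma$ only where (5) holds. By (3) and (6), $|\psi|\le CR$ on this disc. Caccioppoli's inequality for the nonnegative subharmonic functions $\psi^\pm$ gives
$$\int_{\mathbb D_{2R}}q^2\le C\sup_{\mathbb D_{3R}}\psi^2\le CR^2. \tag{8}$$

Let $0<r\le2R$. Since $0\le\phi\le\pi/2$, the circle $\partial\mathbb D_r$ meets $\Gamma$ transversally in exactly two points $\gamma(s_1),\gamma(s_2)$, with $s_1<s_2$. Put $\phi_j=\phi(s_j)$. Integrals over the circle will mean sums over its two arcs. Define
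$$E(r)=2\int_{\mathbb D_r\setminus\Gamma}|f'|^2+\varepsilon\int_{s_1}^{s_2}\phi'^2 .$$
Since $s_2'(r)\ge1$,
$$E'(r)\ge2\int_{\partial\mathbb D_r}|f'|^2+\varepsilon\phi'(s_2)^2 .$$

The map $\bar f=qe^{i\phi}$ has Jacobian $-|f'|^2$, so $\mathrm d(q^2\,\mathrm d\phi)=-2|f'|^2\,\mathrm dx\wedge\mathrm dy$. Green's formula on the two sides of $\Gamma$ gives
$$2\int_{\mathbb D_r\setminus\Gamma}|f'|^2=\int_{s_1}^{s_2}J\phi'-\int_{\partial\mathbb D_r}q^2\,\mathrm d\phi .$$
Inserting (5), we obtain
$$E=\lambda(\phi_2-\phi_1)-\int_{\partial\mathbb D_r}q^2\,\mathrm d\phi . \tag{9}$$
Integrating by parts on each arc, and using $\lambda-J(s_2)=\varepsilon\phi'(s_2)$, turns this into
$$E=\varepsilon\phi'(s_2)(\phi_2-\phi_1)+\int_{\partial\mathbb D_r}(\phi-\phi_1)\,\mathrm d(q^2). \tag{10}$$

*Boundedness.* Let $I(r)=\int_{\partial\mathbb D_r}q^2$ and $E_0=E-|\lambda|\theta$. Since $q|\nabla\phi|=|f'|$, (9) gives $E_0\le(IE_0')^{1/2}$. If $E_0(R)>0$, then
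$$\frac1{E_0(R)}\ge\int_R^{2R}\frac{E_0'}{E_0^2}\ge\int_R^{2R}\frac1I\ge R^2\Big(\int_R^{2R}I\Big)^{-1}\ge\frac1C$$
by (8). In either case $E(R)\le C$.

*Decay.* Let $\ell=\int_{\partial\mathbb D_r}|f'|$, so that $\ell^2\le\pi rE'$. On each arc, the function $\operatorname{Im}(e^{i\phi_1}f)=q\sin(\phi_1-\phi)$ vanishes at $\gamma(s_1)$. Its modulus is therefore at most $\ell$. As $|\phi-\phi_1|\le\pi/2$, it follows that
$$q|\phi-\phi_1|\le\pi\ell/2 .$$
Since $|\nabla q^2|=2q|f'|$, the integral in (10) is at most $\pi\ell^2\le\pi^2rE'$.

Also $s_2-s_1\le3r$. By the Cauchy–Schwarz inequality, the first term in (10) is at most
$$(3rEE')^{1/2}\le\tfrac12E+\tfrac32rE' .$$
Hence $E\le24\,rE'$, and so $E(r)\le C(r/R)^{2\tau}$ for $r\le R$.

By (2), the disc of radius $t/2$ about $z_0\pm t\xi$ lies in $\mathbb D_{2t}\setminus\Gamma$. The mean value inequality now gives the bound on $f'$ in (7). Integration in $t$ gives the third bound. By (8), the first bound holds at $t=R/2$, and hence for all $t$. ∎

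## 5. Existence

### 5.1 The limit

Choose $\varepsilon_j\to0$ so that $\lambda_j\to\lambda$ and $\gamma_j\to\gamma$ locally uniformly. The limit traces an admissible curve $\Gamma$ satisfying (6), and the stream functions converge to its stream function $\psi$. Thus (S2) and (S7) hold, and $\lambda\ge-\sigma^2>-1$.

By (7), the limit $f$ extends continuously to $\Gamma$ from each side and satisfies (7) at every $z_0\in\Gamma$. Moreover,
$$f_{j,\pm}(\gamma_j(s))\to f_\pm(\gamma(s))\quad\text{locally uniformly for }s>0 .$$
By (5), the integral of $\lambda_j-J_j$ over any fixed interval is $O(\varepsilon_j)$. Therefore $J\equiv\lambda$ on $\Gamma$.

Next, $q_++q_->0$ on $\Gamma$. This is clear if $\lambda\ne0$. If $\lambda=0$, then $f_+=f_-$, because $f_{j,+}$ and $f_{j,-}$ have the same argument. By Morera's theorem $f$ is then holomorphic in $\Omega$. It takes values in a sector, so it has no zeros.

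It follows that $\overline{\gamma_j'}=(f_{j,+}+f_{j,-})/(q_{j,+}+q_{j,-})$ converges locally uniformly. So $\gamma$ is a $C^1$ arc length parametrization for $s>0$, and $f_\pm=q_\pm\overline{\gamma'}$.

### 5.2 Analyticity and positivity

For this argument, move a given point of $\Gamma$ to $0$ and rotate so that $\gamma'=1$ there. The relation $f_\pm=q_\pm\overline{\gamma'}$ holds in the new coordinates too. For $z\in\overline{D^-}$ and $\bar w\in\overline{D^+}$ near $0$, consider the equation
$$\overline{f(\bar w)}^{\,2}\,G^2+\lambda G=f(z)^2 .$$
When $z=\bar w\in\Gamma$, the jump condition says that $G=\overline{\gamma'}/\gamma'$ is a root. At the origin this root is $1$, and it is simple because $2q_+^2+\lambda=q_+^2+q_-^2>0$.

The root near $1$ therefore defines a continuous function $G(z,w)$, holomorphic in the interior. In a small neighbourhood $|G-1|\le1/8$ and, by (7),
$$|\nabla G|\le C\operatorname{dist}(z,\Gamma)^{\tau-1}+C\operatorname{dist}(\bar w,\Gamma)^{\tau-1},$$
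where $C$ may depend on the chosen point.

Parametrize the lower side of $\Gamma$ by $z=\gamma(s)-it$, with $t\ge0$ small, and solve
$$\partial_tF=-iG(z,F),\qquad F(s,0)=\overline{\gamma(s)} .$$
To do so, write $F=\overline{\gamma(s)}+\chi$. In the region $|\chi+it|\le t/4$ we have $z\in D^-$ and $\bar F\in D^+$, both at distance at least $t/2$ from $\Gamma$. The Picard iterates starting from $\chi=-it$ stay in this region, since $|G-1|\le1/8$. There the derivatives of the right side with respect to $(s,\chi)$ are $O(t^{\tau-1})$, which is integrable. The usual Picard–Gronwall argument therefore gives a solution that is $C^1$ in $(s,t)$ up to $t=0$.

The function $X=\partial_sF-G(z,F)\gamma'$ vanishes at $t=0$ and satisfies $\partial_tX=-iG_wX$. Hence $X=0$, that is, $\mathrm dF=G\,\mathrm dz$. So $F$ is a holomorphic function of $z$ below $\Gamma$, equal to $\bar z$ on $\Gamma$.

The map $\zeta=z+F(z)$ has derivative near $2$ and is real on $\Gamma$. Its local inverse $Z(\zeta)$ is holomorphic in a lower half-disc, and $\operatorname{Re}(2Z(\zeta)-\zeta)=0$ for real $\zeta$. By Schwarz reflection, $Z$ extends holomorphically across the real axis, where $\operatorname{Re}Z'=1/2$. Thus $\Gamma$ is analytic.

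Return to the original coordinates. Since $J'=0$, Lemma 2 gives $q_\pm>0$ and $0<\phi<\theta$ on $\Gamma$. The strong maximum principle gives $0<\phi<\theta$ in $D^\pm$. Therefore $u_\pm,v_\pm>0$, and $\Gamma$ is a graph $y=k(x)$ with $k'>0$. As $\Gamma$ avoids $W$, we have $k>b$ on $[a,\infty)$.

### 5.3 The gradient bound and the far field

For a small $c>0$, (7) bounds $\nabla\psi$ wherever $\operatorname{dist}(z,\Gamma)\le c\min(|z|,1)$. At the remaining points outside a neighbourhood of $B$, apply the interior gradient estimate to $\psi-y$ in $D^+$ and to $\psi$ in $D^-$. Use discs of radius comparable to $\min(|z|,1)$, reflecting across a straight wall if necessary. Both functions are $O(\min(|z|,1))$ by (3). This proves (S1). The same reflection across $N_1$ gives
$$|\nabla(\psi-y)|\le Ch/\operatorname{dist}(z,\Gamma)\qquad\text{in }D^+ .$$

Now translate $\psi$ upstream, downstream, or down the slot. By (S1) the translates have locally uniform subsequential limits. In each limiting half-plane or strip, such a limit differs from the linear function in (S6) by a bounded harmonic function with zero boundary values. The two are therefore equal. Gradients converge as well, in the interior and, by reflection, up to the straight walls. This proves (S6).

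In particular, for fixed small $t$, as $z_0\to\infty$ on $\Gamma$,
$$f(z_0+t\xi)\to1,\qquad f(z_0-t\xi)\to Q/(h-b).$$
Letting $t\to0$ in (7) shows that $f_+\to1$ and $f_-\to Q/(h-b)$. Hence $k'\to0$ and $\lambda=Q^2/(h-b)^2-1$. This completes (S3) and (S4).

### 5.4 The edge $A$

Near $A$, the function $\psi^+$ is Lipschitz and subharmonic in $\{y>0\}$, with $0\le\psi^+\le y$. Let
$$\alpha=\limsup_{z\to0,\ y>0}\psi^+/y,\qquad \psi_r(z)=\psi^+(rz)/r .$$
Majorize $\psi_r$ by the harmonic function in the unit half-disc with the same boundary values. Taking the normal derivative of the latter at $0$ gives
$$\alpha\le\frac2\pi\int_0^\pi\psi_r(e^{it})\sin t\,\mathrm dt .$$
On the other hand, $\psi_r(e^{it})\le(\alpha+o(1))\sin t$ as $r\to0$. With the Lipschitz bound, these inequalities force $\psi_r(e^{it})\to\alpha\sin t$ uniformly. By (3), the same argument applies to $\psi^-$ in $\{n>0\}$. Thus
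$$\psi^+=\alpha y^++o(|z|),\qquad \psi^-=\beta n^++o(|z|), \tag{11}$$
with $0\le\beta\le Q/d$. The two half-planes overlap and $\psi^+\psi^-=0$, so $\alpha\beta=0$.

Let $z_0\to A$ on $\Gamma$, keeping $t/R$ fixed in (7). By (11) and the interior gradient estimate on $\mathbb D_{t/2}(z_0\pm t\xi)\subset D^\pm$,
$$f(z_0+t\xi)\to\alpha,\qquad f(z_0-t\xi)\to\beta e^{-i\theta}.$$
Letting $t/R\to0$ gives $f_+\to\alpha$ and $f_-\to\beta e^{-i\theta}$. Hence $\lambda=\beta^2-\alpha^2$, which completes the proof of (1). If $\lambda>0$, then $\beta>0$ and $\phi\to\theta$. If $\lambda<0$, then $\alpha>0$ and $\phi\to0$.

If $\lambda=0$, then $\psi$ is harmonic in $\Omega$. The map
$$\zeta=(e^{i(\pi-\theta)}z)^{\pi/(2\pi-\theta)} \tag{12}$$
takes the part of $\Omega$ near $A$ to an upper half-disc, and $\psi$ extends by odd reflection. Its zero set in the half-disc is a single arc from $0$. The zero arcs of a harmonic function meet at equal angles, so this arc is analytic up to $0$ and perpendicular to the real axis. Mapping back gives $\phi\to\theta/2$.

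This proves (S5). We have constructed a solution with all the properties in (a).

## 6. Uniqueness and dependence on $Q$

Consider now an arbitrary solution, with $D^\pm$ the parts of $\Omega$ above and below $\Gamma$. By (S7), $\psi>0$ in $D^+$. The region $D^-$ has bounded width, so $\psi$ is bounded there by (S1) and (S2). Hence $-Q<\psi<0$ in $D^-$, and $\psi-y^+$ is bounded in $\Omega$.

**Lemma 5.**

(i) *Every solution satisfies (11) with $\alpha=\sqrt{\max(-\lambda,0)}$ and $\beta=\sqrt{\max(\lambda,0)}$.*

(ii) *There is $Q_*>0$, depending only on $\Omega$, such that $\lambda\le0$ implies $Q\le Q_*$, and $\lambda\ge0$ implies $Q\ge Q_*$. There is at most one solution with $\lambda=0$.*

*Proof.* We use two standard Liouville facts. A Lipschitz harmonic function vanishing on the boundary of a half-plane is linear. One vanishing on the boundary of a sector of opening less than $\pi$ is zero.

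The functions $\psi^\pm$ are locally Lipschitz and subharmonic in $\Omega$. So the measures $\Delta\psi^\pm$ give mass $O(r)$ to small discs of radius $r$, and have locally bounded densities with respect to arc length on $\Gamma$. At a point of $\Gamma$, every blow-up of $\psi^\pm$ is linear on one side of the tangent, with slope $q_\pm$, and zero on the other. Evaluating the densities at their Lebesgue points gives
$$\Delta\psi^\pm=q_\pm\,\mathrm ds|_\Gamma\quad\text{in }\Omega . \tag{13}$$

(i) Extend $\psi$ by zero to $V$, and take any subsequential limit of $\psi(rz)/r$ as $r\to0$. Suppose that $\lambda>0$. By (S5), the rescaled $D^+$ tends to a sector of opening $\pi-\theta$, and the rescaled $D^-$ tends to $\{n>0\}$. So the limit is $-\beta n^+$ for some $\beta\ge0$.

By (13), near $e^{i\theta}$ the rescaled measures $q_+\mathrm ds$ and $q_-\mathrm ds$ tend to $0$ and $\beta\,\mathrm ds$ on the limiting ray. Since $\sqrt\lambda\le q_-\le\sqrt\lambda+q_+$, we get $\beta=\sqrt\lambda$. The case $\lambda<0$ is symmetric. If $\lambda=0$, both sectors have opening $\pi-\theta/2$, so the limit is zero.

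(ii) Let $H$ be the harmonic function in $\Omega$ with zero boundary values and with $H-y^+$ bounded. It exists because $\Delta y^+$ is, in $\Omega$, length measure on a bounded segment, whose Green potential is bounded. Let $\omega$ be the bounded harmonic function equal to $0$ on $\partial V$ and $1$ on $\partial W$. Both functions are positive. In the variable (12), near $A$,
$$H\sim c_0\operatorname{Im}\zeta,\qquad \omega\sim c_1\operatorname{Im}\zeta,\qquad \psi=O(|z|)=o(|\zeta|),$$
with $c_0,c_1>0$. Put $Q_*=c_0/c_1$.

If $\lambda\le0$, then $\psi$ is subharmonic by (13). Hence $\psi\le H-Q\omega$, which forces $Q\le Q_*$. If $\lambda\ge0$, the inequalities are reversed. If $\lambda=0$, then $Q=Q_*$ and $\psi=H-Q_*\omega$. ∎

Call $(p,m)$ a *speed pair* of a solution if it is one of the following:

- $(q_+,\,q_-/Q)$ at a point of $\Gamma$;
- $(\alpha,\,\beta/Q)$, the pair at $A$;
- $(1,\,1/(h-b))$, the pair at infinity.

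Every speed pair satisfies
$$\lambda=Q^2m^2-p^2. \tag{14}$$

**Lemma 6.** *Take two solutions with arbitrary parameters, at least one of which has an analytic interface. They have speed pairs with $p_1\le p_2$ and $m_1\ge m_2$. If $\Gamma_1\ne\Gamma_2$, the pairs can be chosen so that one inequality is strict.*

*Proof.* If $\Gamma_1=\Gamma_2$, use the pairs at infinity. Otherwise let $t=\sup(k_2-k_1)\ge0$. Put $U_j=\psi_j^+$ and $Y_j=\psi_j^-/Q_j$, and extend $Y_j$ by $1$ to $W$. Then $Y_j$ is superharmonic below $S_1\cup\Gamma_j$. Since $W-it\subset W$, the maximum principle gives
$$U_1(z-it)<U_2(z)\ \text{ in }D_1^++it,\qquad Y_1(z-it)>Y_2(z)\ \text{ in }D_2^- . \tag{15}$$
The inequalities are strict by the strong maximum principle, because identity in either would force $t=0$ and $\Gamma_1=\Gamma_2$. There are three cases.

*The supremum is attained at some $x>0$.* Then $\Gamma_1+it$ and $\Gamma_2$ are tangent there. Taking normal derivatives in (15) gives $p_1\le p_2$ and $m_1\ge m_2$. By Hopf's lemma, the first inequality is strict if $\Gamma_1$ is analytic, and the second is strict if $\Gamma_2$ is.

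*The supremum is not attained, and $t>0$.* Then $h_2-h_1=t>0$. Use the pairs at infinity.

*The supremum is not attained, and $t=0$.* Then $k_1>k_2$ on $(0,\infty)$. Fix a small $r$. The function $U_2-U_1$ is positive on the arc $D_1^+\cap\{|z|=r\}$ and at its endpoint on $\Gamma_1$. At its endpoint on $N_1$, it has positive normal derivative by Hopf's lemma. Hence $U_2\ge(1+\eta)U_1$ on this arc for some $\eta>0$. By the maximum principle the same holds in $D_1^+\cap\mathbb D_r(0)$.

In the same way, after decreasing $\eta$, we have $Y_1\ge(1+\eta)Y_2$ in $D_2^-\cap\mathbb D_r(0)$. By Lemma 5(i), the pairs at $A$ satisfy
$$p_2\ge(1+\eta)p_1,\qquad m_1\ge(1+\eta)m_2 .$$
This gives the claim unless all four numbers vanish. In that case $\lambda_1=\lambda_2=0$, and Lemma 5(ii) contradicts $\Gamma_1\ne\Gamma_2$. ∎

**Proof of the Theorem.** Suppose that two solutions as in Lemma 6 satisfy $Q_1\ge Q_2$ and $\lambda_1\le\lambda_2$. By (14) and the lemma, $\Gamma_1=\Gamma_2$. Then (S4) gives $Q_1=Q_2$ and $\lambda_1=\lambda_2$, and the maximum principle gives $\psi_1=\psi_2$.

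Apply this to the solution of Section 5 and any other solution with the same $Q$, numbered so that $\lambda_1\le\lambda_2$. This proves uniqueness and completes (a). Applied to two different values of $Q$, it shows that $\lambda(Q)$ is strictly increasing.

For arbitrary $Q_1,Q_2$, Lemma 6 and (14) give
$$\lambda(Q_1)-\lambda(Q_2)\ge Q_1^2m_1^2-Q_2^2m_2^2\ge(Q_1^2-Q_2^2)\,m_j^2\qquad(j=1,2).$$
Fix $Q$. By (7), the speed pairs of its solution satisfy $m^2\le C_Q$. Using both orderings of $Q$ and $Q'$, we obtain
$$|\lambda(Q')-\lambda(Q)|\le C_Q\,|Q'^2-Q^2| .$$
So $\lambda$ is continuous. If $Q_1\ge Q_2$, the lemma also gives
$$\frac{\lambda(Q_1)}{Q_1^2}=m_1^2-\frac{p_1^2}{Q_1^2}\ \ge\ m_2^2-\frac{p_2^2}{Q_2^2}=\frac{\lambda(Q_2)}{Q_2^2}.$$

Both limits in (b) therefore exist by monotonicity. By Lemma 5(ii), $\lambda(Q)<0$ for $Q<Q_*$ and $\lambda(Q)>0$ for $Q>Q_*$. Together with (1), this gives
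$$-1<-\sigma^2\le\underline\lambda<0,\qquad 0<\kappa\le d^{-2},$$
which proves (b). Finally, $Q\mapsto\lambda(Q)$ is a bijection from $(0,\infty)$ onto $(\underline\lambda,\infty)$, so (c) follows from (a). ∎
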